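\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\NB}{\mathcal{NB}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\title{Continua with the double midset property are simple closed curves\footnote{2020 {\it Mathematics Subject Classification.} 54F15, 54F50, 54E35, 54B20.\hfill\break {\it Key words and phrases.} Continuum, Midset, Double midset conjecture, Nonblockers, Simple closed curve.}}
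\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A metric space has the double midset property if, for any two distinct points, exactly two points are equidistant from them. We prove the double midset conjecture, which dates from 1974: every continuum with this property is a simple closed curve. The proof uses neither the symmetry of the metric nor the triangle inequality. We also construct a complete metric with the double midset property on the closed half-line, so compactness cannot be omitted.
\end{abstract}

\section{Introduction}

By a continuum we mean a compact connected metric space with more than one point. The \textit{midset} of two distinct points $x$ and $y$ of a metric space $(X,d)$ is
$$M(x,y)=\{z\in X : d(x,z)=d(y,z)\}.$$
The space has the \textit{double midset property} if each of its midsets has exactly two points. A round circle in the plane is the basic example.

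The simple closed curve can be recognized by the way in which its closed subsets obstruct passage through it. Following Illanes and Krupski \cite{IK}, a nonempty proper closed subset $B$ of a continuum $X$ is a \textit{nonblocker} of the singletons if, for each $x\notin B$, the subcontinua of $X\setminus B$ through $x$ have dense union. Let $\F_1(X)$ be the hyperspace of singletons and let $\NB(\F_1(X))$ be the hyperspace of these nonblockers. Camargo, Maya and Ortiz \cite{CMO} proved that $\NB(\F_1(X))=\F_1(X)$ holds only for the simple closed curve. It is enough to assume that $\NB(\F_1(X))$ is a continuum when $X$ is locally connected \cite[Theorem~4.4]{ELV}, and also, as Camargo and Ferreira showed, when $X$ is hereditarily decomposable and has the property of Kelley \cite[Theorem~5.3]{CF}.

These theorems, which were our starting point, put conditions on the sets that do not block. A much older problem asks for a characterization by means of midsets, which separate the space and therefore do block. It goes back to the 1974 papers of Berard and Nitka \cite{BN} and of Loveland and Wayment \cite{LW}, and the positive answer is known as the \textit{double midset conjecture}.

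\begin{question}\label{Qmain}
Is every continuum with the double midset property a simple closed curve?
\end{question}

In \cite{Berard}, Berard proved that a nondegenerate connected metric space whose midsets are singletons is homeomorphic to an interval. In \cite{BN}, it is shown that a nondegenerate complete convex metric space with the double midset property is isometric to a circle with its arc length metric. Question~\ref{Qmain} has a positive answer for continua without cut points \cite{LW}, and for subcontinua of the plane with the Euclidean metric \cite{Loveland91}. More generally, a continuum in the Euclidean plane whose midsets all have the same finite cardinality is an arc or a simple closed curve \cite{LL}. As far as we know, the question has remained open for arbitrary metrics.

A continuum with finite midsets is locally connected, and in such a continuum a singleton is a nonblocker exactly when its point is not a cut point. Hence, Question~\ref{Qmain} asks whether the double midset property forces $\F_1(X)\subseteq\NB(\F_1(X))$. The difficulty is that a point of $M(x,y)$ need not help to separate $x$ from $y$: the function $d(x,\cdot)-d(y,\cdot)$ may vanish there without changing sign. Moreover, $M(x,y)$ is not assumed to depend continuously on $x$ and $y$.

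Our main result is Theorem~\ref{main}, which answers Question~\ref{Qmain} in the affirmative. It holds for every continuous nonnegative function on $X\times X$ that vanishes exactly on the diagonal. The proof is independent of the results quoted above. In Section~3 we show that a counterexample would be an arc, or a union of three or four arcs with a common end point. In Section~4 we show that zeros without a change of sign can persist only if whole arcs lie on a sphere. In Section~5 we use this to exclude the remaining spaces, and we show in Theorem~\ref{ray} that the conclusion fails for complete, locally compact, connected metric spaces.

A survey of metrics with prescribed midsets can be found in \cite{Hattori}.

\section{Preliminaries}

A \textit{map} is a continuous function, and $\Cl(A)$ is the closure of $A$. An \textit{arc} is a space homeomorphic to $[0,1]$; in particular, arcs and subarcs are nondegenerate. A \textit{simple triod} is a union of three arcs that have a common end point, its \textit{vertex}, and are otherwise disjoint. A \textit{dendrite} is a locally connected continuum that contains no simple closed curve. We use the following classical facts (see \cite[Chapters~VIII and~X]{Nadler}).

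\begin{theorem}\label{classical}
Let $X$ be a continuum.
\begin{enumerate}
\item If any two points of $X$ are separated by a finite set, then $X$ is locally connected.
\item If $X$ is a dendrite, then any two distinct points $x,y$ are the end points of a unique arc $[x,y]$. Every connected subset of $X$ that contains $x$ and $y$ contains $[x,y]$, and every nondegenerate subcontinuum of $X$ is a dendrite.
\item A dendrite that contains no simple triod is an arc.
\end{enumerate}
\end{theorem}

In a dendrite we write $(x,y]=[x,y]\setminus\{x\}$. When it denotes a subset of the dendrite, $(x,y)$ stands for $[x,y]\setminus\{x,y\}$. For any space $Y$, let
$$\Omega(Y)=\{(x,y)\in Y\times Y : x\neq y\}.$$

\begin{lemma}\label{exchange}
Let $Y$ be a simple closed curve or a simple triod. Then there is no locally constant function $s\colon\Omega(Y)\to\{-1,1\}$ such that $s(y,x)=-s(x,y)$ for all $(x,y)\in\Omega(Y)$. In particular, no map from $Y$ to $\R$ is one-to-one.
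\end{lemma}

\begin{proof}
It suffices to join some pair to its reverse by a path in $\Omega(Y)$. On the circle, rotate a pair of antipodal points. On a triod with end points $t_1,t_2,t_3$, move one coordinate at a time through the pairs $(t_1,t_2)$, $(t_3,t_2)$, $(t_3,t_1)$, $(t_2,t_1)$. For the last assertion, note that if a map $g$ were one-to-one, then the sign of $g(x)-g(y)$ would be such a function $s$.
\end{proof}

\begin{definition}
A \textit{gauge} on a continuum $X$ is a map $\rho\colon X\times X\to[0,\infty)$ such that $\rho(x,z)=0$ if and only if $x=z$. We write $\rho_z(x)=\rho(x,z)$. For $p=(x,y)\in\Omega(X)$, we define
$$f_p(z)=f_{x,y}(z)=\rho_z(x)-\rho_z(y)\quad\text{and}\quad M(p)=M(x,y)=f_p^{-1}(0).$$
We call $\rho$ a \textit{double midset gauge} if $|M(p)|=2$ for each $p\in\Omega(X)$.
\end{definition}

Every compatible metric is a gauge. So is $\rho(x,z)=\mu(\{x,z\})$, for any Whitney map $\mu$ on the hyperspace of nonempty closed subsets of $X$. The next remark follows from continuity and compactness, and we use it without further mention.

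\begin{remark}
Let $\rho$ be a gauge on a continuum $X$ and let $p=(x,y)\in\Omega(X)$. Then $f_p(x)<0<f_p(y)$. Hence, $M(p)$ separates $x$ from $y$, and it meets every connected set that contains both points. If $U$ is a neighborhood of $M(p)$, then $M(q)\subseteq U$ for all $q$ close enough to $p$.
\end{remark}

\section{On ramification points}

In this section we use only that no midset has more than two points. We prove in Theorem~\ref{star} that this leaves at most three continua other than the simple closed curve. The first step is essentially the known case of Question~\ref{Qmain} \cite{LW}; we include a proof for gauges.

\begin{proposition}\label{dendrite}
A continuum $X$ with a double midset gauge $\rho$ is a simple closed curve or a dendrite.
\end{proposition}

\begin{proof}
By Theorem~\ref{classical}, $X$ is locally connected. Suppose that $X$ contains a simple closed curve $C$. For distinct $x,y\in C$, each of the two arcs of $C$ from $x$ to $y$ meets $M(x,y)$. Hence, $M(x,y)\subseteq C$. If there were a point $z\in X\setminus C$, then $\rho_z$ would be one-to-one on $C$, contrary to Lemma~\ref{exchange}. Therefore, $X=C$.
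\end{proof}

\begin{lemma}\label{branch}
Let $X$ be a dendrite with a double midset gauge $\rho$, let $o$ be the vertex of a simple triod in $X$, and let $B$ be a component of $X\setminus\{o\}$. Then $\Cl(B)$ is an arc $[o,e]$, and $\rho_o$ is nondecreasing along this arc from $o$ to $e$.
\end{lemma}

\begin{proof}
Let $L_1,L_2,L_3$ be the three arcs of the triod, and let $p\in\Omega(B)$. Since $M(p)$ is finite, $f_p$ has a constant nonzero sign on the part of $L_i\setminus\{o\}$ close to $o$, for each $i$. Let $s(p)\in\{-1,1\}$ be the sign that occurs for at least two indices $i$. Then
\begin{equation}\label{majority}
s(y,x)=-s(x,y)\quad\text{and}\quad s(x,y)f_{x,y}(o)\geq0,\quad\text{for each }(x,y)\in\Omega(B).
\end{equation}

We show that $s$ is locally constant. Let $p=(x,y)\in\Omega(B)$. We may assume that $s(p)=1$, and that this sign occurs on $L_1$ and $L_2$. The arc $[x,y]$ lies in $B$, so it misses $o$. Hence, there are $t_1\in L_1\setminus\{o\}$ and $t_2\in L_2\setminus\{o\}$ such that $f_p(t_1)>0$, $f_p(t_2)>0$ and $[t_1,t_2]\cap[x,y]=\emptyset$. If $q$ is close enough to $p$, then $f_q$ is negative at $x$ and positive at $y$, $t_1$ and $t_2$. Thus, $f_q$ has a zero in $[x,y]$, and so it has at most one zero in $[t_1,t_2]$. It follows that $f_q$ is positive on $[t_1,t_2]$, except possibly at one point. Therefore, $s(q)=1$.

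By Lemma~\ref{exchange}, $B$ contains no simple triod. A simple triod in $\Cl(B)=B\cup\{o\}$ cannot have vertex $o$, because the arc between two points of $B$ misses $o$. A simple triod with any other vertex would contain a smaller one lying in $B$. Hence, $\Cl(B)$ is an arc, by Theorem~\ref{classical}. Since $B$ is connected, this arc has the form $[o,e]$.

Finally, the pairs $(x,y)\in\Omega(B)$ with $y$ between $o$ and $x$ form a connected set, on which $s$ is constant. If $y$ is close to $o$, then $f_{e,y}(o)>0$, so this constant is $1$. By (\ref{majority}), $\rho_o(x)\geq\rho_o(y)$ for all these pairs.
\end{proof}

\begin{definition}
A \textit{star} is a dendrite $X=\bigcup_{e\in E}[o,e]$, where $|E|\in\{1,3,4\}$ and the arcs $[o,e]$, called \textit{legs}, meet pairwise only at $o$. The \textit{end points} of $X$ are the points of $E$, together with $o$ when $|E|=1$. Whenever $X$ is a star, $o$ and $E$ have this meaning, and $V=E\cup\{o\}$.
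\end{definition}

\begin{theorem}\label{star}
Let $X$ be a continuum with a double midset gauge $\rho$. If $X$ is not a simple closed curve, then $X$ is a star. If, in addition, $X$ is not an arc, then $\rho_o$ is nondecreasing along each leg, starting from $o$.
\end{theorem}

\begin{proof}
By Proposition~\ref{dendrite}, $X$ is a dendrite. Suppose that it is not an arc, and let $o$ be the vertex of a simple triod in $X$. Then $X\setminus\{o\}$ has at least three components. By Lemma~\ref{branch}, it only remains to show that it has at most four.

Suppose that $B_1,\ldots,B_5$ are distinct components. Since $\rho_o$ is monotone on the arc $\Cl(B_2)$, only countably many of its values are taken more than once there. Thus, we can choose $r>0$, smaller than the maxima of $\rho_o$ on $\Cl(B_1)$ and on $\Cl(B_2)$, such that $\rho_o(y)=r$ for exactly one $y\in B_2$. Let $x\in B_1$ satisfy $\rho_o(x)=r$, and choose $t_i\in B_i\setminus M(x,y)$ for each $i$. The function $f_{x,y}$ has the same sign at three of the points $t_i$. Moving $y$ slightly along $B_2$, in a suitable direction, we obtain a pair $q$ such that $f_q$ keeps this sign at those three points and has the opposite sign at $o$. Then $f_q$ has three zeros, a contradiction.
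\end{proof}

\section{Flat arcs and tangencies}

We now use that no midset has fewer than two points. The main result of this section is Theorem~\ref{sphere}, which describes the pairs whose second equidistant point is not accounted for by a change of sign. Throughout the section, $X$ is a star and $\rho$ is a double midset gauge on $X$.

\begin{definition}
An arc $I\subseteq X$ is \textit{flat} if $\rho_z$ is constant on $I$ for some $z\in X$. Such a point $z$ is a \textit{center} of $I$.
\end{definition}

\begin{lemma}\label{flat}
Let $I$ be a flat arc with center $z$. Then:
\begin{enumerate}
\item $z\notin I$, and for distinct $u,v\in I$ the set $M(u,v)$ consists of $z$ and one point strictly between $u$ and $v$;
\item if $w\neq z$, and $w$ is either outside $I$ or an end point of $I$, then $\rho_w$ is one-to-one on $I$;
\item $z$ is the only center of $I$.
\end{enumerate}
\end{lemma}

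\begin{proof}
Since $\rho_z$ vanishes only at $z$, we have that $z\notin I$. The set $M(u,v)$ contains $z$ and a point strictly between $u$ and $v$, and so it has no other points. This proves \textit{1}, and \textit{2} follows. A second center would lie outside $I$, contrary to \textit{2}.
\end{proof}

We consider the following open subset of $\Omega(X)$:
$$\W=\{p\in\Omega(X) : M(p)\cap V=\emptyset,\text{ and }f_p(o)f_p(e)<0\text{ for exactly one }e\in E\}.$$
It is invariant under interchange of the coordinates. Let $p\in\W$. Then $f_p$ changes sign an odd number of times along one leg, and an even number of times along every other leg. Since $f_p$ has two zeros, it changes sign at exactly one of them. We call the other zero the \textit{tangency} of $p$.

\begin{lemma}\label{rectangle}
Let $I$ and $J$ be arcs such that $I\times J\subseteq\W$. Then there is $z\in X$ such that $\rho_z$ is constant on $I\cup J$.
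\end{lemma}

\begin{proof}
We first prove a weaker assertion.

\begin{claim}\label{smallrectangle}
For any subarcs $I_0\subseteq I$ and $J_0\subseteq J$, there are subarcs $I_1\subseteq I_0$ and $J_1\subseteq J_0$, and a point $z\in X$, such that $\rho_z$ is constant on $I_1\cup J_1$.
\end{claim}

Diameters are taken with respect to the metric of $X$. The sets
$$\{p\in I_0\times J_0 : \diam(M(p))\geq 1/n\},\quad n\in\N,$$
are closed and cover $I_0\times J_0$. By the Baire category theorem, after passing to subarcs we may assume that, for some $n$, $\diam(M(p))\geq1/n$ for all $p\in I_0\times J_0$.

Fix $p_0\in I_0\times J_0$. Choose an arc $N$ of diameter less than $1/n$ which is a neighborhood of the tangency of $p_0$, and at whose end points $f_{p_0}$ has the same nonzero sign. Interchanging the coordinates if necessary, we assume that this sign is positive. Let $U$ be a neighborhood of the other zero of $f_{p_0}$, also of diameter less than $1/n$. There are subarcs $I_1\subseteq I_0$ and $J_1\subseteq J_0$ such that, for each $p\in I_1\times J_1$, $f_p$ is positive at both end points of $N$ and $M(p)\subseteq N\cup U$.

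For such $p$, neither $N$ nor $U$ contains both points of $M(p)$. Hence, $f_p$ has exactly one zero $\zeta(p)$ in $N$, and consequently $f_p\geq0$ on $N$. The function $\zeta\colon I_1\times J_1\to N$ has closed graph, so it is a map. Since $\rho_t(x)\geq\rho_t(y)$ for all $t\in N$, $x\in I_1$ and $y\in J_1$, we obtain:
\begin{equation}\label{extreme}
\text{if }\zeta(x,y)=t,\text{ then }\rho_t(x)=\min_{I_1}\rho_t\ \text{ and }\ \rho_t(y)=\max_{J_1}\rho_t.
\end{equation}

Suppose that $\zeta(x_1,y_0)\neq\zeta(x_2,y_0)$ for some $x_1,x_2\in I_1$ and $y_0\in J_1$. Choose two distinct points $t$ and $t'$ of $N$ strictly between these values. There is a subarc $J'\subseteq J_1$ such that $t$ and $t'$ lie between $\zeta(x_1,y)$ and $\zeta(x_2,y)$ for every $y\in J'$. Thus, for every $y\in J'$ there is $x\in I_1$ with $\zeta(x,y)=t$. By (\ref{extreme}), $\rho_t$ is constant on $J'$. The same holds for $\rho_{t'}$, so $J'$ has two centers, contrary to Lemma~\ref{flat}. Hence, $\zeta$ does not depend on its first variable. The same argument, with the minimum in (\ref{extreme}), shows that it does not depend on the second. If $z$ is the constant value of $\zeta$, then $\rho_z(x)=\rho_z(y)$ for all $x\in I_1$ and $y\in J_1$. This proves Claim~\ref{smallrectangle}.

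\medskip

By the claim, there are a subarc $I'\subseteq I$, a point $z$ and a number $r$ such that $\rho_z=r$ on $I'$. Apply the claim to $I'$ and an arbitrary subarc $J_0$ of $J$. The point that it provides is a center of a subarc of $I'$, so it equals $z$. Hence, $\rho_z=r$ on a subarc of $J_0$. It follows that $\rho_z=r$ on a dense subset of $J$, and so on all of $J$. Applying the claim to an arbitrary subarc of $I$ and to the flat arc $J$, we conclude in the same way that $\rho_z=r$ on $I$.
\end{proof}

\begin{theorem}\label{sphere}
For each $(x,y)\in\W$, there is $z\in M(x,y)$ such that $\rho_z$ is constant on a neighborhood of $\{x,y\}$. Furthermore:
\begin{enumerate}
\item $z\notin V$, and $z$ is the center of every flat arc that contains $x$; in particular, $z$ is determined by $x$;
\item if $X$ is not an arc, then $x\neq o$ and $y\neq o$.
\end{enumerate}
\end{theorem}

\begin{proof}
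Since $\W$ is open, there are finitely many arcs $I_i$ containing $x$ and finitely many arcs $J_j$ containing $y$, whose unions are neighborhoods of $x$ and of $y$, such that $I_i\times J_j\subseteq\W$ for all $i$ and $j$. Lemma~\ref{rectangle} gives a point $z_{ij}$ such that $\rho_{z_{ij}}$ is constant on $I_i\cup J_j$. By the uniqueness of centers, $z_{ij}$ depends neither on $i$ nor on $j$. Its common value $z$ satisfies the first assertion.

We have $z\notin V$ by the definition of $\W$. A flat arc that contains $x$ has a subarc on which $\rho_z$ is constant, so its center is $z$. This proves \textit{1}.

Suppose that $X$ is not an arc and that $o\in\{x,y\}$. Then $\rho_z$ is constant on a simple triod $T$, which we may take so small that there is a point $w\notin T\cup\{z\}$. Each arc in $T$ is flat with center $z$. By Lemma~\ref{flat}, $\rho_w$ is one-to-one on $T$. This contradicts Lemma~\ref{exchange}, and proves \textit{2}.
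\end{proof}

The next lemma restricts the way in which an end point of $X$ can belong to a midset.

\begin{lemma}\label{endpoint}
Let $a$ be an end point of $X$ and let $b\in E\setminus\{a\}$. Suppose that $\rho_b(y)\geq\rho_b(a)$ for some $y\in[o,b]\setminus\{a\}$. Then $X$ is not an arc, and there is a point $c$ strictly between $o$ and $b$ such that
$$\rho_b(c)=\rho_b(a)\quad\text{and}\quad\rho_o(c)\geq\rho_o(a).$$
\end{lemma}

\begin{proof}
Let $c$ be the last point of $[o,b]$, going from $o$ to $b$, at which $\rho_b\geq\rho_b(a)$. Then $c\notin\{a,b\}$ and
\begin{equation}\label{last}
\rho_b(c)=\rho_b(a)>\rho_b(y)\quad\text{for each }y\in(c,b].
\end{equation}
If $X$ is not an arc and $\rho_o(c)\geq\rho_o(a)$, then $c\neq o$ and we are done. We assume that either $X$ is an arc or $\rho_o(c)<\rho_o(a)$, and we derive a contradiction.

We have $M(a,c)=\{m,b\}$, where $m$ is strictly between $a$ and $c$. If $X$ is an arc, then $a=o$. Otherwise $f_{a,c}(o)>0$, and so $m$ is strictly between $a$ and $o$. In both cases $X\setminus\{m,b\}$ has exactly two components. One of them, $P$, contains $a$. The other one, $Q$, contains $c$ and $V\setminus\{a,b\}$. It follows from the definition of $\W$ that
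\begin{equation}\label{signs}
\text{if }f_q(a)<0\text{ and }f_q>0\text{ on }V\setminus\{a\},\text{ then }q\in\W.
\end{equation}
If $p\in P\times Q$ and $M(p)=\{m,b\}$, then $f_p$ is negative on $P$ and positive on $Q$. Thus, (\ref{signs}) gives the following:
\begin{equation}\label{near}
\begin{gathered}
\text{if }p\in P\times Q\text{ and }M(p)=\{m,b\},\text{ then}\\
\text{every }q\text{ close enough to }p\text{ with }f_q(b)>0\text{ belongs to }\W.
\end{gathered}
\end{equation}

By (\ref{last}) and (\ref{near}), there is $c'\in(c,b]$ such that $(a,y)\in\W$ for all $y\in(c,c']$. Theorem~\ref{sphere} gives the same point $z\notin V$ for all these pairs. Hence, $\rho_z$ has a constant value $r>0$ on the union of $[c,c']$ and a neighborhood of $a$. In particular, $z\in M(a,c)\setminus V$, that is, $z=m$.

Let $A$ be the component of $\rho_m^{-1}(r)\cap[a,m]$ that contains $a$, and let $B$ be the component of $\rho_m^{-1}(r)\cap[o,b]$ that contains $c$. Both are flat arcs with center $m$. We have $A=[a,a']\subseteq P$ for some point $a'$, and $[c,c']\subseteq B\subseteq Q\cup\{b\}$.

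\begin{claim}\label{noend}
If $(x,y)\in\W\cap(A\times B)$, then $x\neq a'$, and $y$ is not an end point of $B$ unless $y=b$.
\end{claim}

Indeed, by Theorem~\ref{sphere}, $\rho_m=r$ on a neighborhood of $\{x,y\}$. Also, $y\neq o$: if $X$ is an arc, then $o=a\notin B$, and otherwise we use Theorem~\ref{sphere} (\textit{2}). The claim now follows from the maximality of $A$ and $B$.

\medskip

By Lemma~\ref{flat}, $\rho_b$ is strictly monotone on $A$ and on $B$. Suppose that $x\in A$, $y\in B$ and $\rho_b(x)=\rho_b(y)$. Then $y\neq b$, because $b\notin A$, and $M(x,y)=\{m,b\}$. Hence, (\ref{near}) applies to every such pair. Let $\alpha=\rho_b(a')$ and $\rho_b(B)=[\beta_0,\beta_1]$. By (\ref{last}),
$$\beta_0<\rho_b(a)\leq\beta_1.$$
There are two cases.

\smallskip

\textbf{1.} $\beta_0<\alpha\leq\beta_1$. Let $y\in B$ satisfy $\rho_b(y)=\alpha$. There are points $y'\in B$ arbitrarily close to $y$ with $\rho_b(y')<\alpha$. By (\ref{near}), $(a',y')\in\W$ for some such $y'$. This contradicts Claim~\ref{noend}.

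\smallskip

\textbf{2.} $\alpha\leq\beta_0$ or $\alpha>\beta_1$. Put $\beta=\beta_0$ or $\beta=\beta_1$, respectively. The interval $\rho_b(A)$ has end points $\alpha$ and $\rho_b(a)$. Hence, $\beta$ belongs to $\rho_b(A)$ and is not its maximum. Let $x\in A$ and $y\in B$ satisfy $\rho_b(x)=\rho_b(y)=\beta$. Then $y$ is an end point of $B$ and $y\neq b$. There are points $x'\in A$ arbitrarily close to $x$ with $\rho_b(x')>\beta$. By (\ref{near}), $(x',y)\in\W$ for some such $x'$. This again contradicts Claim~\ref{noend}.
\end{proof}

\section{The simple closed curve}

We now exclude all stars, and so answer Question~\ref{Qmain} in Theorem~\ref{main}. We begin with the arc.

\begin{proposition}\label{noarc}
An arc has no double midset gauge.
\end{proposition}

\begin{proof}
Suppose that $\rho$ is a double midset gauge on $X=[o,b]$. By Lemma~\ref{endpoint}, with $a=o$, we have $\rho_b(y)<\rho_b(o)$ for each $y\neq o$. Hence, $(o,y)\in\W$ for each $y\neq o$. Theorem~\ref{sphere} gives one point $z$ such that $\rho_z(y)=\rho_z(o)$ for all $y\in X$. This is impossible, because $\rho_z$ vanishes at $z$ and nowhere else.
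\end{proof}

Let $X$ be a star, other than an arc, with a double midset gauge $\rho$. We put
$$h=\max_X\rho_o,\qquad L=\{y\in X : \rho_o(y)<h\},\qquad T_e=[o,e]\setminus L\quad\text{for }e\in E.$$
By Theorem~\ref{star}, $L$ is connected and contains $o$, and each $T_e$ is empty, equal to $\{e\}$, or an arc $[u_e,e]$. In the last case, $T_e$ is flat with center $o$, and $u_e\in\Cl(L)$.

\begin{lemma}\label{top}
With the notation above, let $a\in E$ be such that $T_a$ is an arc. Then there is $b\in E\setminus\{a\}$ such that, for all $x\in T_a$ and $y\in\Cl(L)$,
$$\rho_e(x)\leq\rho_e(y)\ \text{ if }e\in\{a,b\},\qquad\text{and}\qquad\rho_e(x)\geq\rho_e(y)\ \text{ if }e\in E\setminus\{a,b\}.$$
\end{lemma}

\begin{proof}
Let $D=T_a\times L$. Consider the following closed subsets of $D$:
$$D_a=\{p\in D : f_p(a)\geq0\},\qquad D_e=\{p\in D : f_p(e)\leq0\}\quad\text{for }e\in E\setminus\{a\}.$$
Let $p=(x,y)\in D$. Since $f_p(x)<0<f_p(o)$, there is a zero of $f_p$ strictly between $o$ and $x$. If $p\in D_a$, then $x\neq a$ and there is another zero in $(x,a]$. If $p\in D_e$ with $e\neq a$, then there is another zero in $(o,e]$. Hence, the sets $D_e$, $e\in E$, are pairwise disjoint.

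If $p$ belongs to none of these sets, then $p\in\W$. This is impossible by Theorem~\ref{sphere} (\textit{1}), because $x$ lies in a flat arc with center $o\in V$. Thus, the sets $D_e$ cover $D$. Since $D$ is connected, $D=D_b$ for some $b\in E$, and the other sets are empty. We have $b\neq a$, because $f_{a,o}(a)<0$. This gives the inequalities for $y\in L$, and they extend to $\Cl(L)$ by continuity.
\end{proof}

\begin{proposition}\label{nostar}
A star with three or four legs has no double midset gauge.
\end{proposition}

\begin{proof}
Suppose that $\rho$ is such a gauge on $X$. We first show that some $T_e$ is an arc. Choose $a_0\in E$ with $\rho_o(a_0)=h$. We have $f_{a_0,o}(a_0)<0<f_{a_0,o}(o)$, but the pair $(a_0,o)$ is not in $\W$, by Theorem~\ref{sphere} (\textit{2}). Hence, $\rho_e(o)\geq\rho_e(a_0)$ for some $e\in E\setminus\{a_0\}$. By Lemma~\ref{endpoint}, $T_e$ contains a point different from $e$, and so it is an arc.

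Now fix $a\in E$ such that $T_a=[u,a]$ is an arc, and let $b$ be given by Lemma~\ref{top}. In particular, $\rho_b(o)\geq\rho_b(a)$. By Lemma~\ref{endpoint}, there is $c\in T_b\setminus\{b\}$ such that $\rho_b(c)=\rho_b(a)$. Hence, $T_b=[v,b]$ is also an arc. Recall that $u,v\in\Cl(L)$.

Lemma~\ref{top}, applied to $T_a$, gives $\rho_b(a)\leq\rho_b(u)\leq\rho_b(v)$. The first inequality is strict, by Lemma~\ref{flat}. Applied to $T_b$, Lemma~\ref{top} gives $\rho_b(v)\leq\rho_b(u)$. Thus,
$$\rho_b(c)=\rho_b(a)<\rho_b(u)=\rho_b(v).$$
In particular, $c\neq v$. Since $\rho_o=h$ at the four points $a,u,c,v$, we obtain, using Lemma~\ref{flat} for the inclusions,
\begin{equation}\label{four}
M(a,c)=M(u,v)=\{o,b\},\qquad M(u,a)\subseteq\{o\}\cup T_a,\qquad M(v,c)\subseteq\{o\}\cup T_b.
\end{equation}
We prove that $M(u,c)=\{o\}$, which is the desired contradiction.

\smallskip

On $(o,b]$ we write $f_{u,c}=f_{u,a}+f_{a,c}$. By (\ref{four}), the first summand has no zeros there, and it is positive at $b$. The second summand vanishes there only at $b$, and it is positive at $c$. Hence, $f_{u,c}>0$ on $(o,b]$.

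\smallskip

Let $e\in E\setminus\{b\}$. On $(o,e]$ we write $f_{u,c}=f_{u,v}+f_{v,c}$. By (\ref{four}), neither summand has a zero there. The pairs $(u,v)$ and $(v,c)$ both belong to $\Cl(L)\times T_b$. By Lemma~\ref{top}, applied to $T_b$, the two summands have the same sign at $e$, and therefore on all of $(o,e]$. Hence, $f_{u,c}$ has no zeros in $(o,e]$.

Thus, $o$ is the only point of $M(u,c)$.
\end{proof}

The following theorem proves the double midset conjecture.

\begin{theorem}\label{main}
For a continuum $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is a simple closed curve;
\item $X$ has a compatible metric with the double midset property;
\item $X$ has a double midset gauge.
\end{enumerate}
\end{theorem}

\begin{proof}
The unit circle with the Euclidean metric has the double midset property, so \textit{1} implies \textit{2}. Every compatible metric is a gauge, so \textit{2} implies \textit{3}. If $X$ satisfies \textit{3}, then it is not a star, by Propositions~\ref{noarc} and~\ref{nostar}. Therefore, it is a simple closed curve, by Theorem~\ref{star}.
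\end{proof}

By \cite{CMO}, these conditions are also equivalent to $\NB(\F_1(X))=\F_1(X)$.

Connectedness is needed in Theorem~\ref{main}, as the four vertices of a regular tetrahedron show. We finish by showing that compactness cannot be weakened to completeness together with local compactness.

\begin{theorem}\label{ray}
The half-line $[1,\infty)$ has a complete compatible metric with the double midset property. The restriction of this metric to $(1,\infty)$ also has the double midset property.
\end{theorem}

\begin{proof}
For $1\leq x\leq z$, let
$$\varphi(x,z)=\varphi(z,x)=x-\frac{x^2}{z}.$$
Put $\psi=\varphi/(1+\varphi)$ and $d=\psi^{1/3}$. If $t=z-x$, then $\varphi(x,z)=xt/(x+t)$, which lies between $t/(1+t)$ and $t$. Hence,
\begin{equation}\label{comparison}
\tfrac13\min\{|x-z|,1\}\leq\psi(x,z)\leq\min\{|x-z|,1\}\quad\text{for all }x,z\geq1.
\end{equation}
For $x<z$, the partial derivatives of $\varphi$ are $1-2x/z$ and $x^2/z^2$. Thus, $\varphi$ and $\psi$ are $1$-Lipschitz in each variable. Since $0\leq\psi<1$, for all $x,y,z\geq1$ we get
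$$\psi(x,z)\leq\psi(x,y)+\min\{|y-z|,1\}\leq\psi(x,y)+3\psi(y,z).$$
To check the triangle inequality, we may assume by symmetry that $\alpha=d(x,y)$ is at least $\beta=d(y,z)$. Then $d(x,z)^3\leq\alpha^3+3\beta^3\leq(\alpha+\beta)^3$. So $d$ is a metric. By (\ref{comparison}), it is complete and induces the usual topology.

Let $1\leq x<y$. We solve the equation $\varphi(x,z)=\varphi(y,z)$. If $z\leq x$, it reads $z-z^2/x=z-z^2/y$, and it has no solution. If $z\geq y$, it reads $x-x^2/z=y-y^2/z$, and its only solution is $z=x+y$. If $x<z<y$, it reads $x-x^2/z=z-z^2/y$, that is,
$$g\Big(\frac{z}{x}\Big)=\frac{y}{x},\quad\text{where }g(s)=\frac{s^3}{s^2-s+1}.$$
We have $g(1)=1$, $g(s)>s$ for $s>1$, and $g'(s)=s^2(s^2-2s+3)/(s^2-s+1)^2>0$ for $s\geq1$. Hence, there is exactly one solution between $x$ and $y$. Therefore, $|M(x,y)|=2$. Both points of $M(x,y)$ are greater than $x$, which gives the assertion about $(1,\infty)$.
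\end{proof}

\end{document}
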